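\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\cof}{cof}
\begin{document}

\title{\bf Sharp Space-Time Estimates for Classical and Quantum Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
Serre~\cite{Ser18} proved that an inviscid gas in $\R^d$ with mass $M$ and energy $E$ satisfies $\iint\rho^{1/d}p\de x\de t\leq c_dM^{1/d}\sqrt{ME}$. We show that the best constant is $\omega_d^{-1/d}\sqrt{8/(d(d+2))}$, where $\omega_d$ is the volume of the unit ball. It is attained by a ball of uniform density that contracts and then expands. For isentropic flows with exponent $\gamma$, we find the best bound on $\int(\int\rho^\gamma\de x)^q\de t$ for every $q\geq1+1/(d(\gamma-1))$. Above the endpoint, we classify all weak solutions that attain it. The same bound holds for the defocusing nonlinear Schr\"odinger equation, and its constant is again optimal. This gives the exact large-data asymptotics of the maximal $L^8_tL^4_x$ scattering norm for the cubic equation in $\R^3$.
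\vskip0.1in
\noindent{\bf Key words:} Compensated integrability, sharp constants, compressible Euler equations, nonlinear Schr\"odinger equation, optimal transport.
\vskip0.1in
\noindent{\bf 2020 Mathematics Subject Classification:} Primary 35B45; Secondary 35Q31, 35Q55, 49Q22.
}
\end{abstract}

\section{Introduction}\label{sec:introduction}

A gas of finite mass and energy cannot sustain both a high density and a high pressure for a long time. Let $d\geq1$ and let $I\subset\R$ be an open interval. The density $\rho$, the velocity $u$ and the pressure tensor $\Pi$ satisfy
\begin{equation}\label{eq:euler}
 \partial_t\rho+\diver(\rho u)=0,\qquad
 \partial_t(\rho u)+\diver(\rho u\otimes u+\Pi)=0
 \qquad\text{in }I\times\R^d\,.
\end{equation}
The Euler equations correspond to $\Pi=p\,\Id$. For their weak solutions with mass $M$ and energy at most $E$, Serre~\cite[Section 3]{Ser18} proved that
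\begin{equation}\label{eq:serre}
 \int_I\int_{\R^d}\rho^{1/d}p\de x\de t\leq c_d\,M^{1/d}\sqrt{ME}\,.
\end{equation}
The constant depends neither on $I$ nor on the equation of state. Serre later obtained variants involving the moment of inertia~\cite{Ser21}, mixed determinants~\cite{Ser23} and bounded domains~\cite{Ser24}. The constant in the underlying inequality on a time slab is described in~\cite[Section 3.2]{Ser21} as almost sharp. To our knowledge, the best constant in~\eqref{eq:serre} and the flows attaining it have not been determined.

The corresponding question for the defocusing nonlinear Schr\"odinger equation is how large a global space-time norm can be when the conserved quantities are prescribed. Bounds for large data follow from the interaction Morawetz inequalities of Colliander, Keel, Staffilani, Takaoka and Tao~\cite{CKSTT}, Colliander, Grillakis and Tzirakis~\cite{CGT}, and Planchon and Vega~\cite{PV}. Duyckaerts, Merle and Roudenko~\cite{DMR} studied the maximization problem for the mass-critical equation with small mass, where the leading term comes from the linear flow.

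We call $(\rho,u,\Pi)$ a \emph{flow} if $\rho\geq0$, the matrix $\Pi$ is symmetric and positive semidefinite, the functions $\rho$, $\rho|u|^2$ and $\tr\Pi$ belong to $L^\infty(I;L^1(\R^d))$, and~\eqref{eq:euler} holds in distributions. Write
\begin{equation*}
 M=\int_{\R^d}\rho\de x,\qquad K(t)=\frac12\int_{\R^d}\rho|u|^2\de x\,.
\end{equation*}
The mass $M$ is constant, and we assume that it is positive. Let $B$ be the open unit ball and $\omega_d$ its volume. A density $\nu$ on $B$, extended by zero, a radius $R(t)$ and a fixed center $x_0$ define the homologous motion
\begin{equation}\label{eq:homologous}
 \rho=R^{-d}\nu(y),\qquad u=\dot R\,y,\qquad y=\frac{x-x_0}{R}\,.
\end{equation}
Solutions of this type are classical; see Sedov~\cite{Sedov}, Dyson~\cite{Dyson} and Sideris~\cite{Sideris}.

\begin{theorem}\label{thm:serre}
Every flow with $K\leq E$ almost everywhere satisfies
\begin{equation}\label{eq:sharp}
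 \int_I\int_{\R^d}(\rho\det\Pi)^{1/d}\de x\de t
 \leq\sqrt{\frac8{d(d+2)}}\,\Big(\frac M{\omega_d}\Big)^{1/d}\sqrt{ME}\,.
\end{equation}
For all $M,E>0$ and $\gamma>1$, equality is attained on $I=\R$ by a solution of the full Euler system for an ideal gas with adiabatic exponent $\gamma$, mass $M$ and total energy $E$.

Conversely, suppose that equality holds, that $d\geq2$, and that $\Pi=p\,\Id$ with $p$ continuous. Suppose also that, for almost every $t$, the set $\{p(t,\cdot)>0\}$ is connected and carries all the mass. Then the flow has the form~\eqref{eq:homologous}, with $R$ convex and
\begin{equation}\label{eq:uniform}
 \nu=\frac M{\omega_d}\mathbf 1_B,\qquad p=\frac12\rho R\ddot R\,(1-|y|^2)\,.
\end{equation}
Moreover, $\dot R$ tends to $\pm\sqrt{2(d+2)E/(dM)}$ at the ends of $I$.
\end{theorem}

By translation in time, the constant in~\eqref{eq:sharp} is also optimal on $I=(0,\infty)$. The extremals in Theorem~\ref{thm:serre} have nonconstant entropy. To state the result for isentropic gases, fix $\gamma>1$ and set
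\begin{equation}\label{eq:parameters}
 \alpha=d(\gamma-1),\qquad \sigma=1+\frac1\alpha,\qquad
 \nu_\gamma(y)=Z^{-1}(1-|y|^2)_+^{\frac1{\gamma-1}}\,,
\end{equation}
where $Z$ is chosen so that $\int\nu_\gamma=1$. Put $J_\gamma=\int|y|^2\nu_\gamma\de y$ and $N_\gamma=\int\nu_\gamma^\gamma\de y$. For $q\geq\sigma$, define
\begin{equation}\label{eq:constant}
 C_{d,\gamma,q}=\frac{\sqrt{2J_\gamma}}d\,N_\gamma^{1/\alpha}\,(\gamma-1)^{q-\sigma}\int_{-1}^1(1-w^2)^{q-\sigma}\de w\,.
\end{equation}
The \emph{isentropic homologous flow} with mass $M$ and energy $E$ is~\eqref{eq:homologous} with $\nu=M\nu_\gamma$ and $\Pi=\rho^\gamma\Id$. Its radius is the positive even solution on $\R$ of
\begin{equation}\label{eq:radius}
 J\ddot R=dNR^{-\alpha-1},\qquad \frac12J\dot R^2+\frac{NR^{-\alpha}}{\gamma-1}=E,\qquad
 J=MJ_\gamma,\quad N=M^\gamma N_\gamma\,.
\end{equation}

\begin{theorem}\label{thm:isentropic}
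Suppose that a flow satisfies, almost everywhere,
\begin{equation}\label{eq:assumption}
 (\det\Pi)^{1/d}\geq\rho^\gamma,\qquad K(t)+\frac1\alpha\int_{\R^d}\tr\Pi\de x\leq E\,.
\end{equation}
Then, for every $q\geq\sigma$,
\begin{equation}\label{eq:isentropic}
 \int_I\Big(\int_{\R^d}\rho^\gamma\de x\Big)^q\de t\leq C_{d,\gamma,q}\,M^{\frac12+\frac\gamma\alpha}E^{q-\sigma+\frac12}\,.
\end{equation}
The isentropic homologous flow attains equality. If $q>\sigma$, it is the only flow that does so, up to translations in space and time.
\end{theorem}

For $\Pi=p\,\Id$, condition~\eqref{eq:assumption} says that $p\geq\rho^\gamma$ and that the usual total energy is at most $E$. We also consider the equation
\begin{equation}\label{eq:nls}
 i\partial_tv+\frac12\Delta v=\frac\gamma{\gamma-1}|v|^{2\gamma-2}v\,,
\end{equation}
with mass $M=\int|v|^2\de x$ and energy $E=\int(\frac12|\nabla v|^2+\frac1{\gamma-1}|v|^{2\gamma})\de x$. If $(d-2)\gamma<d$, it is globally well posed in $H^1(\R^d)$; see~\cite{Caz}.

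\begin{theorem}\label{thm:nls}
Let $\gamma>1$, $(d-2)\gamma<d$ and $q\geq\sigma$. For every solution $v\in C(\R;H^1(\R^d))$ of~\eqref{eq:nls}, the density $\rho=|v|^2$ satisfies~\eqref{eq:isentropic} with $I=\R$. The constant $C_{d,\gamma,q}$ cannot be replaced by a smaller one.
\end{theorem}

\begin{remark}\label{rem:cubic}
For $d=3$ and $\gamma=q=2$, the left-hand side of~\eqref{eq:isentropic} is the eighth power of the scale-invariant norm in $L^8_tL^4_x$. The proof of Theorem~\ref{thm:nls} gives
\begin{equation*}
 \lim_{\Lambda\to\infty}\Lambda^{-7/6}\sup_{ME\leq\Lambda}\|v\|_{L^8_tL^4_x(\R\times\R^3)}^8
 =\sqrt{\frac2{21}}\,\Big(\frac{15}{14\pi}\Big)^{1/3}\int_{-1}^1(1-w^2)^{2/3}\de w\,.
\end{equation*}
In contrast with the small-data regime of~\cite{DMR}, the constant is determined by an Euler flow.
\end{remark}

The inequalities, and the classification in Theorem~\ref{thm:isentropic}, require no symmetry, no spatial moments and no further regularity. The converse in Theorem~\ref{thm:serre} is proved only under the stated hypotheses on $p$. We do not classify the extremals of~\eqref{eq:isentropic} at $q=\sigma$, and we do not claim that the constant in~\eqref{eq:sharp} remains optimal when only isentropic flows are allowed.

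Serre's proof of~\eqref{eq:serre} uses optimal transport in space-time. We use, at each time, the monotone map $T$ from $\rho(t)$ to a fixed profile on $B$, and we estimate the growth of $\int\rho u\cdot T\de x$. For $d=1$ and a uniform profile, this is the interaction functional of~\cite{PV}. Its monotonicity for free motion is a form of the semiconcavity of the squared Wasserstein distance~\cite[Section 7.3]{AGS}. The quantum pressure in~\eqref{eq:nls} is not a positive tensor, but a variant of a computation by Kolesnikov~\cite[Section 2]{Kol} shows that its contribution has the right sign. In the equality cases, we retain the singular part of the Hessian of the transport potential and deduce that the map is affine. This step follows Cordero-Erausquin, Nazaret and Villani~\cite[Section 4]{CNV} and Zhou, Zhang and Zou~\cite[Section 3]{ZZZ}.

Section~\ref{sec:preliminaries} collects three lemmas on transport potentials at a fixed time. Section~\ref{sec:proof} establishes the monotonicity formula and derives the theorems from it.

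\section{Preliminary results}\label{sec:preliminaries}

A \emph{target} is a bounded, continuous, strictly positive function $\nu$ on $B$ with integral $M$. We identify it with the measure $\nu\de y$ and write
\begin{equation*}
 J=\int_B|y|^2\nu\de y,\qquad N=\int_B\nu^\gamma\de y\,.
\end{equation*}
For $\nu=M\nu_\gamma$, this agrees with~\eqref{eq:radius}. In that case $\nabla(\nu^\gamma)$ is a constant multiple of $y\nu$. Integration against $y$ identifies the constant:
\begin{equation}\label{eq:profile}
 \nabla(\nu^\gamma)=-\frac{dN}J\,y\,\nu\qquad(\nu=M\nu_\gamma)\,.
\end{equation}
Every motion~\eqref{eq:homologous} conserves mass and satisfies $\partial_t(\rho u)+\diver(\rho u\otimes u)=\rho\ddot Ry$. Thus~\eqref{eq:radius} and~\eqref{eq:profile} show that the isentropic homologous flow solves~\eqref{eq:euler}.

Let $\mu$ and $\lambda$ be nonnegative measures of mass $M$ on $\R^d$, with $\spt\lambda\subset\overline B$. A \emph{potential} of $(\mu,\lambda)$ is a convex $1$-Lipschitz function $\phi$ on $\R^d$ such that $\phi(0)=0$ and some coupling of $\mu$ and $\lambda$ is concentrated on the graph of the subdifferential $\partial\phi$. We denote the Legendre transform by $\phi^*$.

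\begin{lemma}\label{lem:stability}
Let $\nu$ be a target. Then $(\mu,\nu)$ has exactly one potential $\phi$, and $\phi^*$ is finite on $B$. If $\mu_n\to\mu$ and $\nu_n\to\nu$ narrowly, and $\phi_n$ is a potential of $(\mu_n,\nu_n)$, then $\phi_n\to\phi$ locally uniformly. If $\widetilde\phi_n$ is a second such sequence and $\theta_n\in[0,1]$, then
\begin{equation}\label{eq:interpolation}
 \big((1-\theta_n)\phi_n^*+\theta_n\widetilde\phi_n^*\big)^*\longrightarrow\phi\qquad\text{locally uniformly}\,.
\end{equation}
\end{lemma}

\begin{proof}
By McCann's theorem~\cite{McC95}, there is a convex function $\psi$ whose gradient pushes $\nu$ forward to $\mu$, and this gradient is unique almost everywhere. No moment condition is needed. Since $\psi$ is finite almost everywhere in $B$, it is finite on $B$. Up to an additive constant, $\sup_{y\in B}\{x\cdot y-\psi(y)\}$ is a potential.

If $\phi$ is any potential, then $\phi^*$ is finite $\nu$-almost everywhere, hence on $B$, and $\nabla\phi^*$ pushes $\nu$ forward to $\mu$. Therefore $\phi^*-\psi$ is constant on $B$. Since $\phi^*=+\infty$ outside $\overline B$, convexity gives
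\begin{equation}\label{eq:supB}
 \phi(x)=\sup_{y\in B}\{x\cdot y-\phi^*(y)\}\,.
\end{equation}
This proves uniqueness.

Every subsequence of $\phi_n$ has a further subsequence that converges locally uniformly and along which the couplings converge narrowly. The limiting coupling is concentrated on the subdifferential of the limiting function. Uniqueness now gives $\phi_n\to\phi$.

Fix $y\in B$. As $y$ is interior to the domain of $\phi^*$, we have $\phi(x)-x\cdot y\to\infty$ when $|x|\to\infty$. By convexity, the minimizers of $\phi_n(x)-x\cdot y$ stay in a fixed ball for large $n$. Hence $\phi_n^*(y)\to\phi^*(y)$, and the same holds for $\widetilde\phi_n^*(y)$. By~\eqref{eq:supB}, the lower limit of the functions in~\eqref{eq:interpolation} is at least $\phi$. These functions are $1$-Lipschitz and do not exceed $(1-\theta_n)\phi_n+\theta_n\widetilde\phi_n$. This proves~\eqref{eq:interpolation}.
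\end{proof}

Suppose that $\mu=\rho\de x$, and put $T=\nabla\phi$ and $\psi=\phi^*$. Then $T$ pushes $\rho$ forward to $\nu$. In the situation of Lemma~\ref{lem:stability}, we also have $\nabla\phi_n\to T$ almost everywhere. The distributional Hessian $D^2\phi$ is a measure with values in the positive semidefinite matrices. We write $D_A^2\phi$ for the density of its absolutely continuous part. The Jacobian equations~\cite[Theorem 4.4]{McC97} are
\begin{equation}\label{eq:jacobian}
 \rho=\nu(T)\det D_A^2\phi\quad\rho\text{-a.e.},\qquad
 \nu=\rho(\nabla\psi)\det D_A^2\psi\quad\text{a.e. in }B\,.
\end{equation}
We will use the lower bound
\begin{equation}\label{eq:below}
 x\cdot T(x)\geq\phi(x)\geq-\psi(0)\,.
\end{equation}
Finally, $\int\rho\,\nu(T)^{\gamma-1}\de x=N$. H\"older's inequality with exponents $\sigma$ and $\alpha+1$, with respect to $\rho\de x$, therefore gives
\begin{equation}\label{eq:holder}
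 \int_{\R^d}\rho^\gamma\Big(\frac\rho{\nu(T)}\Big)^{1/d}\de x\geq N^{-1/\alpha}\Big(\int_{\R^d}\rho^\gamma\de x\Big)^\sigma\,.
\end{equation}

The next lemma is a form of McCann's displacement convexity~\cite{McC97}. We include the proof because we need the equality case.

\begin{lemma}\label{lem:moment}
Let $\nu=M\nu_\gamma$, and let $\rho\in L^\gamma(\R^d)$ be a density of mass $M$. Define $\ell>0$ by $\int\rho^\gamma\de x=N\ell^{-\alpha}$. Then
\begin{equation}\label{eq:moment}
 \int_{\R^d}\rho\,x\cdot T\de x\geq J\ell\,.
\end{equation}
If equality holds, then $\rho(x)=\ell^{-d}\nu((x-x_0)/\ell)$ for some $x_0\in\R^d$.
\end{lemma}

\begin{proof}
Test the measure $\Delta\psi$ against $(\nu^\gamma-\varepsilon)_+$, which is Lipschitz and has compact support in $B$. Use~\eqref{eq:profile} and let $\varepsilon\downarrow0$. Monotone convergence applies because of~\eqref{eq:below}, and it yields
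\begin{equation*}
 \frac{dN}J\int_{\R^d}\rho\,x\cdot T\de x=\frac{dN}J\int_B\nu\,y\cdot\nabla\psi\de y
 =\int_B\nu^\gamma\de(\Delta\psi)\geq d\int_B\nu^\gamma g\de y\,,
\end{equation*}
where $g=(\det D_A^2\psi)^{1/d}$. By~\eqref{eq:jacobian},
\begin{equation*}
 \int_B\nu^\gamma g^{-\alpha}\de y=\int_B\nu\,\rho(\nabla\psi)^{\gamma-1}\de y=N\ell^{-\alpha}\,.
\end{equation*}
Jensen's inequality for the probability measure $N^{-1}\nu^\gamma\de y$ gives $\int\nu^\gamma g\geq N\ell$. This proves~\eqref{eq:moment}.

In the case of equality, $g=\ell$ and $D_A^2\psi=g\,\Id$ almost everywhere. Since $\nu>0$ on $B$, the measure $\Delta\psi$ has no singular part. A positive semidefinite measure with zero trace vanishes, so $D^2\psi$ has no singular part either. Hence $\nabla\psi(y)=\ell y+x_0$.
\end{proof}

The last lemma is used only for~\eqref{eq:nls}. Kolesnikov~\cite[Section 2]{Kol} differentiates the Jacobian equation twice and integrates the result. We contract it with $D^2\phi$ before integrating.

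\begin{lemma}\label{lem:quantum}
Let $\rho=e^{-V}$ be the convolution of a density of mass $M$ with the Gaussian of covariance $\varepsilon\,\Id$. Let $\nu=e^{-W}$ be a smooth target such that $D^2W\geq c\,\Id$ and $\nu(y)\leq C(1-|y|)^2$ for some $c,C>0$. Then $\phi$ is smooth, $D^2\phi$ is bounded, $\rho|D^2V|$ is integrable, and
\begin{equation}\label{eq:quantum}
 \int_{\R^d}\rho\,D^2V:D^2\phi\de x\geq0\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=f*G$, where $G$ is the Gaussian. We have $\rho D^2V=\nabla\rho\otimes\nabla\rho/\rho-D^2\rho$ and $|\nabla\rho|^2/\rho\leq f*(|\nabla G|^2/G)$. Thus $\rho|D^2V|\in L^1$. Since $e^{|x|^2/(2\varepsilon)}\rho$ is log-convex, $D^2V\leq\varepsilon^{-1}\Id$. Caffarelli's contraction theorem~\cite{Caf00}, in the form given in~\cite{FGP}, turns this bound and $D^2W\geq c\,\Id$ into
\begin{equation*}
 D^2\phi\leq(c\varepsilon)^{-1/2}\,\Id\,.
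\end{equation*}
If $\rho$ has infinite second moment, we first truncate $f$ and then use Lemma~\ref{lem:stability}.

By~\eqref{eq:jacobian}, $\det D^2\phi\geq\rho/\sup\nu$. Hence $\phi$ is locally uniformly convex. The map $T$ is therefore open and takes its values in $B$. It follows that $\rho/\nu(T)$ is positive and locally Lipschitz. Caffarelli's interior Schauder estimate for strictly convex solutions~\cite{Caf90}, followed by linear elliptic regularity, shows that $\phi$ is smooth.

Put $H=D^2\phi$. We have $\rho H^{-1}=\nu(T)\cof H$, and $\cof H$ is divergence-free. Consequently,
\begin{equation*}
 \mathcal Lh:=H^{-1}:D^2h-\nabla W(T)\cdot\nabla h=\rho^{-1}\diver(\rho H^{-1}\nabla h)\,.
\end{equation*}
Differentiating $V=W(T)-\log\det H$ twice, we obtain
\begin{equation*}
 \partial_{ij}V=-\mathcal LH_{ij}+\big(HD^2W(T)H\big)_{ij}+\tr\big(H^{-1}\partial_iH\,H^{-1}\partial_jH\big)\,.
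\end{equation*}
The last two terms define positive semidefinite matrices. Thus $H:D^2V\geq-\sum_{i,j}H_{ij}\mathcal LH_{ij}$.

Let $\beta\in C_c^\infty(B)$ and $\eta=\beta(T)$. The support of $\eta$ lies in the bounded set $\partial\psi(\spt\beta)$. Integrating by parts and completing the square gives
\begin{align*}
 \int\rho\eta^2H:D^2V
 &\geq\sum_{i,j}\int\rho\big(\eta^2\,\nabla H_{ij}\cdot H^{-1}\nabla H_{ij}+2\eta H_{ij}\,\nabla\eta\cdot H^{-1}\nabla H_{ij}\big)\\
 &\geq-\int\rho|H|^2\,\nabla\eta\cdot H^{-1}\nabla\eta
 \geq-\|H\|_\infty^3\int_B|\nabla\beta|^2\nu\de y\,.
\end{align*}
In the last step we used $\nabla\eta=H\nabla\beta(T)$. Choose $0\leq\beta\leq1$ with $\beta=1$ on $\{|y|\leq1-\delta\}$ and $|\nabla\beta|\leq2/\delta$. The last integral is $O(\delta)$. Letting $\delta\downarrow0$ proves~\eqref{eq:quantum}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

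Let $\rho\geq0$, a vector field $m$ and a symmetric matrix field $S$ belong to $L^\infty(I;L^1(\R^d))$. Suppose that
\begin{equation}\label{eq:laws}
 \partial_t\rho+\diver m=0,\qquad\partial_tm+\diver S=0,\qquad\text{and set}\qquad
 A=\begin{pmatrix}\rho&m^T\\m&S\end{pmatrix}.
\end{equation}
We call a time \emph{regular} if it is a Lebesgue point of the $L^1$-valued map $t\mapsto(\rho,m)(t)$. Almost every time is regular. Let $s<t$ be regular, and let $X=(X_0,X')$ be a $C^1$ vector field on $\R^{1+d}$ that is bounded together with its derivatives. Cutting off in space and time in~\eqref{eq:laws} gives
\begin{equation}\label{eq:green}
 \Big[\int_{\R^d}(\rho X_0+m\cdot X')\de x\Big]_s^t=\int_s^t\int_{\R^d}A:DX\de x\de\tau\,.
\end{equation}
In particular, $\rho(t)$ has constant mass $M$ and is narrowly continuous on the set of regular times. Fix a target $\nu$, let $\phi_t$ be the potential of $(\rho(t),\nu)$, and define
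\begin{equation}\label{eq:action}
 \cP(t)=\int_{\R^d}m(t)\cdot\nabla\phi_t\de x\,.
\end{equation}

\begin{proposition}\label{prop:core}
Let $Q$ be a continuous symmetric $d\times d$ matrix field on $I\times\R^d$, not necessarily positive. Let $s<t$ be regular times, and suppose that
\begin{equation}\label{eq:Q}
 \begin{pmatrix}\rho&m^T\\m&S-Q\end{pmatrix}\geq0\quad\text{a.e.},\qquad
 \int_{\R^d}\ \sup_{s\leq\tau\leq t,\ |z-x|\leq1}|Q(\tau,z)|\de x<\infty\,.
\end{equation}
Then
\begin{equation}\label{eq:core}
 \cP(t)-\cP(s)\geq\int_s^t\Big(\int_{\R^d}Q(\tau):\de(D^2\phi_\tau)\Big)\de\tau\,.
\end{equation}
\end{proposition}

\begin{proof}
The Hessian of a convex $1$-Lipschitz function $f$ on $\R^d$ has total variation at most $C(d)$ on every unit ball. By the second condition in~\eqref{eq:Q}, the functionals
\begin{equation*}
 \Gamma_\tau(f)=\int_{\R^d}Q(\tau):\de(D^2f),\qquad s\leq\tau\leq t,
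\end{equation*}
are therefore uniformly bounded on this class of functions. Each of them is continuous under locally uniform convergence within the class.

Choose finitely supported measures $\nu_n$ on $B$, of mass $M$, that converge narrowly to $\nu$. Let $P_n$ be the convex hull of $\spt\nu_n$. For a regular time $\tau$, McCann's theorem gives a convex function $f$ whose gradient pushes $\rho(\tau)$ forward to $\nu_n$. Up to a constant,
\begin{equation*}
 \phi_{n,\tau}(x)=\max_{y\in\spt\nu_n}\{x\cdot y-f^*(y)\}
\end{equation*}
is a potential of $(\rho(\tau),\nu_n)$. It is polyhedral, so its Legendre transform is finite and continuous on $P_n$ and infinite elsewhere. Set $\cP_n(\tau)=\int m(\tau)\cdot\nabla\phi_{n,\tau}\de x$.

Let $a<b$ be regular times in $[s,t]$. Put $\chi=(\phi_{n,b}^*-\phi_{n,a}^*)/(b-a)$ on $P_n$, and define
\begin{equation}\label{eq:theta}
 \Theta(\tau,x)=\max_{y\in P_n}\big\{x\cdot y-\phi_{n,a}^*(y)-(\tau-a)\chi(y)\big\},\qquad(\tau,x)\in\R^{1+d}\,.
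\end{equation}
This function is jointly convex and Lipschitz, and it is $1$-Lipschitz in $x$. For $\tau\in\{a,b\}$, it equals $\phi_{n,\tau}$. If $\phi_{n,\tau}$ is differentiable at $x$, then $y=\nabla\phi_{n,\tau}(x)$ is the only maximizer in~\eqref{eq:theta}. Hence $\Theta$ is differentiable at $(\tau,x)$, with gradient $(-\chi(y),y)$. It follows that
\begin{equation}\label{eq:cancel}
 \int_{\R^d}\big(\rho\,\partial_\tau\Theta+m\cdot\nabla_x\Theta\big)(\tau,x)\de x=\cP_n(\tau)-\int\chi\de\nu_n,\qquad\tau\in\{a,b\}\,.
\end{equation}
The last term is the same at both times.

Let $\Theta_\delta$ be a mollification of $\Theta$ in $\R^{1+d}$, and take its full gradient as $X$ in~\eqref{eq:green}. Since $\Theta_\delta$ is convex, the first condition in~\eqref{eq:Q} gives $A:D^2\Theta_\delta\geq Q:D_x^2\Theta_\delta$. The gradients of $\Theta_\delta$ are uniformly bounded and converge at every point where $\Theta$ is differentiable. Letting $\delta\downarrow0$ and using~\eqref{eq:cancel}, we obtain
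\begin{equation}\label{eq:slab}
 \cP_n(b)-\cP_n(a)\geq\int_a^b\Gamma_\tau\big(\Theta(\tau,\cdot)\big)\de\tau\,.
\end{equation}

Now partition $[s,t]$ by regular times, with mesh at most $1/n$, and add the inequalities~\eqref{eq:slab}. The left-hand sides sum to $\cP_n(t)-\cP_n(s)$. This tends to $\cP(t)-\cP(s)$ by Lemma~\ref{lem:stability}. For each regular $\tau$, the functions $\Theta(\tau,\cdot)$ have the form~\eqref{eq:interpolation}, so they converge locally uniformly to $\phi_\tau$. Dominated convergence in $\tau$ proves~\eqref{eq:core}.
\end{proof}

We apply Proposition~\ref{prop:core} after regularization. A subscript $\varepsilon$ on $\rho$, $m$, $S$ or $\Pi$ denotes convolution with a nonnegative, compactly supported mollifier in time and with the Gaussian of covariance $\varepsilon\,\Id$ in space. The regularized fields satisfy~\eqref{eq:laws} on a slightly smaller interval. Let $T_\varepsilon$ and $\cP_\varepsilon$ be the corresponding transport maps and functionals~\eqref{eq:action}. At a regular time, $(\rho_\varepsilon,m_\varepsilon)\to(\rho,m)$ in $L^1(\R^d)$. Hence $\cP_\varepsilon\to\cP$ there, by Lemma~\ref{lem:stability}. The regularization of any function in $L^\infty_tL^1_x$ satisfies the second condition in~\eqref{eq:Q}, and so do its spatial derivatives.

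For a flow, take $m=\rho u$ and $S=\rho u\otimes u+\Pi$. The regularized fields satisfy~\eqref{eq:Q} with $Q=\Pi_\varepsilon$. For positive semidefinite matrices, $Q:H\geq d(\det Q\det H)^{1/d}$. Dropping the singular part of the Hessian in~\eqref{eq:core} and using~\eqref{eq:jacobian}, we find
\begin{equation}\label{eq:regularized}
 \cP_\varepsilon(t)-\cP_\varepsilon(s)\geq d\int_s^t\int_{\R^d}\Big(\frac{\rho_\varepsilon\det\Pi_\varepsilon}{\nu(T_\varepsilon)}\Big)^{1/d}\de x\de\tau\,.
\end{equation}
Since $\int\rho|T|^2\de x=J$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \cP^2\leq2JK,\qquad\text{with equality only if }u=J^{-1}\cP\,T\quad\rho\text{-a.e.}
\end{equation}

The next lemma converts a differential inequality for $\cP$ into the bound~\eqref{eq:isentropic}.

\begin{lemma}\label{lem:ode}
Let $J$, $N$ and $R$ be as in~\eqref{eq:radius}. Suppose that measurable functions $\cP$ and $U>0$ satisfy
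\begin{equation}\label{eq:system}
 \cP(t)-\cP(s)\geq dN^{-1/\alpha}\int_s^tU^\sigma\de\tau\quad(s<t),\qquad
 \frac{\cP^2}{2J}+\frac U{\gamma-1}\leq E
\end{equation}
on a subset of full measure in $I$. Then, for $q\geq\sigma$, the integral $\int_IU^q\de t$ does not exceed the right-hand side of~\eqref{eq:isentropic}. Equality holds if $I=\R$, $\cP=J\dot R$ and $U=NR^{-\alpha}$. For $q>\sigma$, this is the only case of equality, up to translation in time.
\end{lemma}

\begin{proof}
Set
\begin{equation*}
 w=\frac{\cP}{\sqrt{2EJ}},\qquad U_0=(\gamma-1)E,\qquad\kappa=\frac{dN^{-1/\alpha}}{\sqrt{2EJ}}\,.
\end{equation*}
The function $w$ has a nondecreasing representative with values in $(-1,1)$. Almost everywhere, $w'\geq\kappa U^\sigma$ and $U\leq U_0(1-w^2)$. Therefore
\begin{equation}\label{eq:chain}
 \int_IU^q\de t\leq\frac{U_0^{q-\sigma}}\kappa\int_I(1-w^2)^{q-\sigma}w'\de t
 \leq\frac{U_0^{q-\sigma}}\kappa\int_{-1}^1(1-z^2)^{q-\sigma}\de z\,.
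\end{equation}
By~\eqref{eq:constant}, the last expression is the right-hand side of~\eqref{eq:isentropic}.

If $\cP=J\dot R$ and $U=NR^{-\alpha}$, then~\eqref{eq:radius} gives equality in~\eqref{eq:system}. Also $R\to\infty$ and $w\to\pm1$ as $t\to\pm\infty$. Thus both inequalities in~\eqref{eq:chain} are equalities.

Conversely, equality in the second inequality forces $w$ to be locally absolutely continuous, with limits $\pm1$ at the ends of $I$. If $q>\sigma$, equality in the first gives $U=U_0(1-w^2)$ and
\begin{equation*}
 w'=\kappa U_0^\sigma(1-w^2)^\sigma\,.
\end{equation*}
Since $\sigma>1$, a solution in $(-1,1)$ cannot reach $\pm1$ in finite time. Hence $I=\R$, and $w$ is determined by the time at which it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
Take $\nu=M/\omega_d$ on $B$, so that $J=dM/(d+2)$. Let $\varepsilon\downarrow0$ in~\eqref{eq:regularized}. Fatou's lemma and~\eqref{eq:CS} give
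\begin{equation*}
 d\Big(\frac{\omega_d}M\Big)^{1/d}\int_s^t\int_{\R^d}(\rho\det\Pi)^{1/d}\de x\de\tau\leq\cP(t)-\cP(s)\leq2\sqrt{2EJ}
\end{equation*}
for almost all $s<t$. This proves~\eqref{eq:sharp}.

For a smooth positive convex function $R$, the fields~\eqref{eq:homologous} and~\eqref{eq:uniform} satisfy $\nabla p=-\rho\ddot Ry$. They therefore solve~\eqref{eq:euler}, and
\begin{equation}\label{eq:values}
 K=\frac12J\dot R^2,\qquad\int p\de x=\frac JdR\ddot R,\qquad
 d\Big(\frac{\omega_d}M\Big)^{1/d}\int\rho^{1/d}p\de x=J\ddot R\,.
\end{equation}
Given $\gamma>1$, choose $R$ on $\R$ so that $J\ddot R=\alpha R^{-\alpha-1}$ and $\frac12J\dot R^2+R^{-\alpha}=E$. Then $p$ is a constant multiple of $R^{-d\gamma}(1-|y|^2)_+$. Hence $\partial_tp+u\cdot\nabla p+\gamma p\diver u=0$, which yields the local energy equation for an ideal gas. By~\eqref{eq:values}, the total energy $K+\int p/(\gamma-1)$ equals $E$. Finally, $J\dot R\to\pm\sqrt{2EJ}$ as $t\to\pm\infty$. The last identity in~\eqref{eq:values} now gives equality in~\eqref{eq:sharp}.

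We turn to the converse. Apply Proposition~\ref{prop:core} to the flow itself, with $Q=\zeta p\,\Id$, where $\zeta\in C_c(\R^d)$ and $0\leq\zeta\leq1$. Letting $\zeta\uparrow1$, we obtain
\begin{equation}\label{eq:continuous}
 \cP(t)-\cP(s)\geq\int_s^t\int p\de(\Delta\phi_\tau)\de\tau\geq d\int_s^t\int p\,g\de x\de\tau,\qquad
 g=\Big(\frac{\omega_d\rho}M\Big)^{1/d}.
\end{equation}
Equality in~\eqref{eq:sharp} forces equality in~\eqref{eq:continuous} for all regular $s<t$. It also forces $\cP$ to tend to $\pm\sqrt{2EJ}$ at the ends of $I$.

For almost every $t$, it follows that $D^2\phi_t=g\,\Id\de x$ on the open set $\{p(t,\cdot)>0\}$, with no singular part. For distinct indices $i$ and $j$, we then have $\partial_jg=\partial_i(\partial_{ij}\phi_t)=0$ in distributions. Since $d\geq2$ and the set is connected, $g$ is constant there. The set carries all the mass, so this constant is positive; call it $1/R(t)$. Thus $T=(x-x_0(t))/R(t)$ holds $\rho$-almost everywhere, and $\rho(t)$ is uniform on a ball with center $x_0(t)$ and radius $R(t)$.

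The second moment of $\rho$ is finite at one time. By truncation in~\eqref{eq:green} and the bound on $K$, it is locally bounded in time. Hence~\eqref{eq:green} extends to the fields $(x_i,0)$, $(|x|^2/2,0)$ and $(0,x)$. The center $x_0(t)$ moves with the constant velocity $u_0=M^{-1}\int\rho u\de x$. Since $\int\rho T\de x=0$,
\begin{equation*}
 \cP^2=\Big(\int\rho(u-u_0)\cdot T\de x\Big)^2\leq J(2E-M|u_0|^2)\,.
\end{equation*}
The limits of $\cP$ show that $u_0=0$, and we may take $x_0=0$. The other two test fields give
\begin{equation*}
 \Big(\frac12JR^2\Big)'=R\cP,\qquad(R\cP)'=2K+d\int p\de x\,.
\end{equation*}
Thus $R$ has a Lipschitz representative with $J\dot R=\cP$, and this representative is convex. Equality in~\eqref{eq:continuous} shows that $\cP$ is absolutely continuous, with $R\cP'=d\int p\de x$. Therefore $2K=\dot R\cP=\cP^2/J$. By~\eqref{eq:CS}, $u=\dot RT$. The momentum equation becomes $\nabla p=-\rho\ddot Ry$. Since $p(t,\cdot)$ is integrable, this gives~\eqref{eq:uniform}. The limits of $\dot R$ follow from those of $\cP$.
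\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isentropic}]
Take $\nu=M\nu_\gamma$ and put $U(t)=\int\rho^\gamma\de x$. Concavity of $\det^{1/d}$ and convexity of $z\mapsto z^\gamma$ give $(\det\Pi_\varepsilon)^{1/d}\geq\rho_\varepsilon^\gamma$. Insert this in~\eqref{eq:regularized}, apply~\eqref{eq:holder}, and let $\varepsilon\downarrow0$. Fatou's lemma gives the first inequality in~\eqref{eq:system}. The second follows from~\eqref{eq:CS} and $\tr\Pi\geq d\rho^\gamma$:
\begin{equation}\label{eq:energy}
 \frac{\cP^2}{2J}+\frac U{\gamma-1}\leq K+\frac1\alpha\int\tr\Pi\de x\leq E\,.
\end{equation}
Lemma~\ref{lem:ode} proves~\eqref{eq:isentropic} and shows that the isentropic homologous flow attains it.

Suppose that $q>\sigma$ and that equality holds. By Lemma~\ref{lem:ode}, we may assume that $I=\R$, $\cP=J\dot R$ and $U=NR^{-\alpha}$. Both inequalities in~\eqref{eq:energy} are then equalities. Hence $u=\dot RT$ and $\Pi=\rho^\gamma\Id$. It remains to identify $\rho$.

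For $L>0$, let $\zeta_L(x)=L\sqrt{L^2+|x|^2}$. Then $|\nabla\zeta_L|\leq L$ and $0\leq D^2\zeta_L\leq\Id$. Define
\begin{equation*}
 Y_L(t)=\int\rho u\cdot\nabla\zeta_L\de x=\dot R\int\rho\,\frac{x\cdot T}{\sqrt{1+|x|^2/L^2}}\de x\,.
\end{equation*}
By~\eqref{eq:green} and~\eqref{eq:radius}, $Y_L$ has a Lipschitz representative, and
\begin{equation*}
 Y_L'\leq2K+dU=J\dot R^2+JR\ddot R=(JR\dot R)'\,.
\end{equation*}
Moreover, $|Y_L|\leq LM|\dot R|$, so $Y_L(0)=0$. Since $\dot R(t)$ has the sign of $t$, integration from zero gives $Y_L/\dot R\leq JR$ for $t\neq0$. Let $L\to\infty$. Fatou's lemma, which applies by~\eqref{eq:below}, yields
\begin{equation*}
 \int\rho\,x\cdot T\de x\leq JR\qquad\text{for almost every }t\,.
\end{equation*}
Thus equality holds in Lemma~\ref{lem:moment} with $\ell=R(t)$. Consequently $\rho=R^{-d}\nu((x-x_0(t))/R)$ and $T=(x-x_0(t))/R$ on its support. The total momentum is $\dot R\int y\,\nu\de y=0$, so the center of mass $x_0(t)$ is constant.
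\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nls}]
We may assume that $v\neq0$. The conservation laws~\eqref{eq:laws} hold in distributions with
\begin{equation*}
 \rho=|v|^2,\qquad m=\operatorname{Im}(\bar v\nabla v),\qquad
 S=F-\frac14D^2\rho+\rho^\gamma\Id,\qquad F=\operatorname{Re}(\nabla\bar v\otimes\nabla v)\,.
\end{equation*}
For $H^2$ solutions this is a direct computation. The general case follows from persistence of regularity and continuous dependence in $H^1$; see~\cite{Caz}. The pair $(\rho,m)$ is continuous in time with values in $L^1$, and the regularized tensor $S_\varepsilon$ belongs to $L^\infty_tL^1_x$.

Since $\bar v\nabla v=\frac12\nabla\rho+im$, the Cauchy--Schwarz inequality for the convolution gives
\begin{equation}\label{eq:matrixCS}
 F_\varepsilon\geq\frac{m_\varepsilon\otimes m_\varepsilon}{\rho_\varepsilon}+\frac{\nabla\rho_\varepsilon\otimes\nabla\rho_\varepsilon}{4\rho_\varepsilon}\,,
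\end{equation}
where $F_\varepsilon$ is the regularization of $F$. Put $V=-\log\rho_\varepsilon$ and
\begin{equation*}
 Q=\rho_\varepsilon^\gamma\,\Id+\frac14\rho_\varepsilon D^2V\,.
\end{equation*}
By~\eqref{eq:matrixCS} and Jensen's inequality, $S_\varepsilon-Q\geq m_\varepsilon\otimes m_\varepsilon/\rho_\varepsilon$. They also bound $|Q|$ by a constant times the sum of $|D^2\rho_\varepsilon|$ and the regularization of $|\nabla v|^2+|v|^{2\gamma}$. Thus the regularized fields satisfy both conditions in~\eqref{eq:Q}.

For $\delta>0$, let $\nu^{(\delta)}$ be the target proportional to $\nu_\gamma(y)\exp(-\delta/(1-|y|^2))$. It satisfies the hypotheses of Lemma~\ref{lem:quantum}. With this target, the second term of $Q$ makes a nonnegative contribution to~\eqref{eq:core}. The first term is estimated by~\eqref{eq:jacobian} and~\eqref{eq:holder}. Hence
\begin{equation*}
 \cP_\varepsilon(t)-\cP_\varepsilon(s)\geq d\Big(\int_B(\nu^{(\delta)})^\gamma\de y\Big)^{-1/\alpha}\int_s^t\Big(\int\rho_\varepsilon^\gamma\de x\Big)^\sigma\de\tau\,.
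\end{equation*}
Let $\varepsilon,\delta\downarrow0$. Lemma~\ref{lem:stability} and Fatou's lemma give the first inequality in~\eqref{eq:system}, for the target $M\nu_\gamma$ and $U=\int|v|^{2\gamma}\de x$. The second holds because $\cP^2\leq J\|\nabla v\|_2^2$. Lemma~\ref{lem:ode} now proves~\eqref{eq:isentropic}.

To prove optimality, take $v(0)=\sqrt M f$, where $f\in C_c^\infty(B)$ is real and $\int f^2=1$. The solution has finite variance at all times~\cite{Caz}. Define $r(t)>0$ by $Jr^2=\int|x|^2\rho\de x$. Then $Jr\dot r=\int m\cdot x\de x$, so $J\dot r^2\leq\|\nabla v\|_2^2$. Also $\int\rho\,x\cdot T\de x\leq Jr$, and Lemma~\ref{lem:moment} gives $U\geq Nr^{-\alpha}$. Conservation of energy therefore yields
\begin{equation}\label{eq:slow}
 \frac12J\dot r^2+\frac{Nr^{-\alpha}}{\gamma-1}\leq E\,.
\end{equation}
Let $R$ solve~\eqref{eq:radius} with the same $M$ and $E$. Since $U(0)<(\gamma-1)E$, we have $r(0)>R(0)$. Choose $t_0>0$ with $R(t_0)=r(0)$. Comparing~\eqref{eq:slow} with the first-order equation in~\eqref{eq:radius} gives $r(t)\leq R(t_0+|t|)$. Hence
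\begin{equation*}
 \int_\R U^q\de t\geq\int_{|t|\geq t_0}(NR^{-\alpha})^q\de t\,.
\end{equation*}
By the change of variables in~\eqref{eq:chain}, the ratio of the two sides of~\eqref{eq:isentropic} is at least
\begin{equation*}
 \frac{\int_{w_0}^1(1-z^2)^{q-\sigma}\de z}{\int_0^1(1-z^2)^{q-\sigma}\de z},\qquad\text{where }w_0>0\text{ and }1-w_0^2=\frac{Nr(0)^{-\alpha}}{(\gamma-1)E}\,.
\end{equation*}
For fixed $f$, the number $r(0)^2=J_\gamma^{-1}\int|x|^2f^2\de x$ does not depend on $M$, and
\begin{equation*}
 1-w_0^2=\frac{N_\gamma r(0)^{-\alpha}}{\int|f|^{2\gamma}\de x+\frac{\gamma-1}2M^{1-\gamma}\|\nabla f\|_2^2}
 \longrightarrow\frac{N_\gamma r(0)^{-\alpha}}{\int|f|^{2\gamma}\de x}\qquad(M\to\infty)\,.
\end{equation*}
The last quotient tends to one when $f^2\to\nu_\gamma$ uniformly. Thus $w_0$ can be made arbitrarily small, and $C_{d,\gamma,q}$ is optimal. For fixed $f$, the product $ME$ increases continuously to infinity with $M$. This also proves the limit in Remark~\ref{rem:cubic}, where $J_2=3/7$ and $N_2=15/(14\pi)$.
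\end{proof}

\end{document}
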